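# Learning Mechanisms from Fully Patient Agents: A Characterization and Tight Rates

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online mechanism learning with adversarial types when every agent takes part in every round and does not discount the future. Existing general guarantees are vacuous for such agents. We determine exactly when learning remains possible. An online mechanism with $o(T)$ regret and $o(T)$ gain from misreporting exists if and only if there is a truthful *offline* learner with no regret. In that case, regret and gain $O(T/\log T)$ are attainable, for arbitrary type spaces and without a commitment mechanism. This rate is optimal: on one finite problem, the minimax regret of exactly incentive-compatible learning is $\Theta(T/\log T)$. For welfare maximization over efficient mechanisms with transfers, we retain the regret of Hedge and reduce the gain to $O(T/\log^2T)$, which is again optimal in $T$. Finally, when outcomes are fixed before reports arrive, we prove a trichotomy: the least gain compatible with no-regret learning is zero, between $T/\log^2T$ and $T/\log T$, or linear.

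## 1. Introduction

A planner who runs a mechanism repeatedly would like to tune it using the reports she collects. If the same agents return, they can lie today to change the mechanism they face tomorrow. A learning procedure may therefore be manipulable even when every mechanism it deploys is incentive-compatible (IC).

The usual remedy is to assume that no agent cares about much of the future. Each agent discounts heavily or appears in few rounds (Amin et al., 2013; Liu et al., 2018; Abernethy et al., 2019). Huh and Kandasamy (2024) extended this approach to general mechanism design with adversarial types. If agents have effective horizon $T^h$, and a *commitment mechanism* strictly penalizes every lie, they obtain Nash incentive compatibility (NIC) with regret $O(T^{(1+h)/2})$. The bound is vacuous for $h=1$, which describes the residents of a town or the firms in a regulated industry.

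The standard justification is that a seller cannot learn a price from one patient buyer (Amin et al., 2013). That obstruction, however, has nothing to do with online learning. A seller who received all the buyer's reports at once, and charged the best price for them, would be manipulated just as easily.

By contrast, consider a town that parks a mobile clinic each morning, before residents report where they are. Given all reports at once, it could truthfully select the best fixed site using VCG payments. Online, a new difficulty appears. A resident can report her future locations early and steer the learner, and VCG payments do not remove this incentive.

We ask whether such dynamic manipulations can ever prevent learning. We show that they cannot, but that they can slow convergence from a polynomial to a logarithmic rate.

### 1.1 Summary of Contributions and Main Results

The *gain* of an online mechanism is the most that an agent can add to her total utility by misreporting while the others are truthful. Zero gain is the NIC requirement of Huh and Kandasamy.

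1. In §4.1, we **characterize learnability**. The pairs of average regret and average gain attainable online as $T\to\infty$ are exactly those attainable offline. Our black-box conversion loses $O(T\log N/\log T)$ in each, where $N$ is the number of mechanisms the planner may randomize over (Theorem 4.2).
2. In §4.2, we show that **the rate $T/\log T$ is optimal**, even if the planner may deploy any single-round mechanism (Theorem 4.4).
3. In §4.3, we treat **welfare with transfers**. For any class of $N$ efficient mechanisms, we obtain regret $O(\sqrt{T\log N})$ together with sublinear gain. For fixed $N$ the gain is $O(T/\log^2T)$ (Theorem 4.5).
4. In §4.4, we prove a matching $\Omega(T/\log^2T)$ bound and derive the **trichotomy** (Theorem 4.6).

*Key insight.* An offline learner is truthful when it is evaluated on its own training data. An online mechanism is evaluated on later data, which can be arbitrary. Averaging over the past with harmonic weights is nearly a self-adjoint operation, so it makes the two evaluations nearly agree in total. This holds even for data that the mechanism never sees, such as the true types of a lying agent.

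*Algorithm overview.* On each round, we train the offline learner on past reports, giving a report of age $r$ weight proportional to $1/r$. We then deploy a lottery over the mechanisms trained on earlier rounds, with the same weights.

*Proof overview.* The general upper bound follows from the boundedness of the discrete Hilbert transform. Both lower bounds interpolate, through about $\log T$ time scales, between types that never change and types that are redrawn on every round. Incentive constraints force the mechanism to treat adjacent scales alike, while low regret forces it to treat the two extremes differently.

### 1.2 Discussion of Most Relevant Works

We use the protocol and the ex-post equilibrium notion of Huh and Kandasamy (2024). Their bounds, like those of Liu et al. (2018), Haghtalab et al. (2022) and Zuo (2026), rely on limited patience or participation.

Positive results for patient agents use additional structure. Jackson and Sonnenschein (2007) assume a known type distribution. Kanoria and Nazerzadeh (2021) and Yin et al. (2022) exploit statistical similarity between bidders. Kandasamy et al. (2023) learn VCG outcomes when mean values are fixed. Chassang and Kapon (2022) give prior-free approximations to the pivot mechanism under limited liability. Komiyama et al. (2025) study forecasters whose reports are scored against observed outcomes. We know of no earlier characterization for general objectives and adversarial types.

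Our offline condition is a form of strategyproof learning (Dekel et al., 2010; Meir et al., 2012). Theorem 4.2 is analogous to Blackwell's (1956) theorem that a convex target can be approached against arbitrary sequences if it can be met against each known distribution.

Several tools come from elsewhere. Fishelson and Mohri (2026) use harmonic weights and the discrete Hilbert transform for calibration, and Lemma 4.1 is an estimate of the same kind. Our contribution there is its use for incentives. Lemma C.1 uses the multi-scale learner of Dagan et al. (2024) and Peng and Rubinstein (2024). The update in Lemma C.3 resembles the mixing of past posteriors (Bousquet and Warmuth, 2002). Appendix B draws on the logarithmic growth of triangular truncation (Kwapień and Pełczyński, 1970). Appendix D sums incentive constraints along a cycle, as in Rochet (1987).

## 2. Background

**Notation and assumptions.** Let $[T]=\{1,\dots,T\}$, and let $\Delta(X)$ be the set of finitely supported distributions on $X$. Functions are extended to distributions by taking expectations. The letter $C$ denotes absolute constants.

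### 2.1 Mechanism Design

Agent $i\in[n]$ has a type $\theta_i$ in an arbitrary set $\Theta_i$, and utility $u_i(\theta_i,s)\in[-1,1]$ for outcome $s\in S$. Let $\Theta=\prod_i\Theta_i$. A single-round mechanism is a map $\pi:\Theta\to\Delta(S)$. It is *constant* if it ignores the reports.

The planner's objective $G:\Theta\times S\to[-1,1]$ lies in a known set $\mathcal G$. A *data point* is $z=(\theta,G)\in Z:=\Theta\times\mathcal G$, and we write $F(z,\pi)=G(\theta,\pi(\theta))$.

### 2.2 Hedge and the Hilbert Transform

For $N$ experts and $T$ rounds of rewards in $[-1,1]$, Hedge with rate $\eta=\sqrt{2\ln N/T}$ has regret at most $\sqrt{2T\ln N}$. Its distribution moves by $O(\eta)$ in $\ell_1$ per round (Cesa-Bianchi and Lugosi, 2006). We also use the following bound.

**Proposition 2.1** (Bañuelos and Kwaśnicki, 2019). *Let $p\ge2$ and $a\in\ell_p(\mathbb Z)$, and set $h_s=\sum_{t\ne s}a_t/(t-s)$. Then $\|h\|_p\le\pi\cot(\frac{\pi}{2p})\|a\|_p\le2p\|a\|_p$.*

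## 3. Online Mechanism Learning with Patient Agents

### 3.1 Online Mechanism Learning

A problem also specifies a benchmark class $\Pi$ and a finite set $\mathcal V$ of $N\ge2$ *admissible* mechanisms. Taking $\mathcal V=\Pi$ gives proper learning. For finite $\Theta$ and $S$, taking $\mathcal V$ to be all deterministic mechanisms gives the unrestricted protocol of Huh and Kandasamy.

An adversary fixes $z_t=(\theta_t,G_t)$ for $t\in[T]$. On round $t$:

1. The online mechanism $\mathcal M$ announces a lottery $\pi_t\in\Delta(\mathcal V)$, determined by past reports and objectives.
2. The agents report $b_t\in\Theta$, and an outcome $s_t\sim\pi_t(b_t)$ is drawn.
3. Agent $i$ receives $u_i(\theta_{i,t},s_t)$, and $G_t$ is revealed.

**Regret.** With truthful reports,
$$\mathrm{Reg}(\mathcal M)=\sup_{z_1,\dots,z_T}\ \sup_{\pi\in\Pi}\ \sum_{t=1}^T\big[F(z_t,\pi)-F(z_t,\pi_t)\big].$$

**Gain.** Suppose agent $i$ reports $b_{i,1},\dots,b_{i,T}$ while the others are truthful, and let $\pi'_t$ be the resulting lotteries. Then
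$$\mathrm{Gain}(\mathcal M)=\sup\ \sum_{t=1}^T\Big[u_i\big(\theta_{i,t},\pi'_t(b_{i,t},\theta_{-i,t})\big)-u_i\big(\theta_{i,t},\pi_t(\theta_t)\big)\Big],$$
where the supremum is over data sequences, agents and report sequences.

Since lotteries are determined by past reports and objectives, the expected utility of an adaptive strategy is an average of the utilities of fixed report sequences. The gain therefore bounds adaptive deviations too. Our lower bounds also cover online mechanisms with internal randomness, because replacing each lottery by its mean preserves the payoffs of fixed report sequences.

### 3.2 Truthful Offline Learning

An offline learner sees a whole reported data set and picks one mechanism to apply to it. A *misreport* by agent $i$ is a distribution $\chi\in\Delta(Z\times\Theta_i)$ of triples $(\theta,G,b_i)$. Its *true law* $\mu$ is the law of $(\theta,G)$. Its *reported law* $\nu$ is the law of $((b_i,\theta_{-i}),G)$.

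**Definition 3.1** (Offline learner). A map $f:\Delta(Z)\to\Delta(\mathcal V)$ is a *$(\rho,\epsilon)$-offline learner* if
$$F(\mu,\pi)-F(\mu,f(\mu))\le\rho\qquad\text{for all }\mu\in\Delta(Z),\ \pi\in\Pi,\tag{1}$$
and, for every agent $i$ and misreport $\chi$,
$$\mathbb E_\chi\,u_i\big(\theta_i,f(\nu)(b_i,\theta_{-i})\big)\le\mathbb E_\mu\,u_i\big(\theta_i,f(\mu)(\theta)\big)+\epsilon.\tag{2}$$
It is *exact* if $\rho=\epsilon=0$.

The definition involves neither time nor sampling, and $f$ need not be continuous.

## 4. Method

### 4.1 From Offline to Online via Harmonic Averaging

Let $H=\sum_{r=1}^T1/r$. The *harmonic average* of a sequence $v_0,v_1,\dots,v_T$ in a convex set is
$$\bar v_t=a_tv_0+\frac1H\sum_{s=1}^{t-1}\frac{v_s}{t-s},\qquad a_t=\frac1H\sum_{r=t}^T\frac1r.$$
This is a convex combination of $v_0,\dots,v_{t-1}$. Put $\lambda_N=\max\{2,\ln N\}$.

**Lemma 4.1.** *Let $T\ge2$, $\phi_0,\dots,\phi_T\in[-1,1]^N$ and $y_0,\dots,y_T\in\Delta([N])$. For every $T'\le T$,*
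$$\Big|\sum_{t=1}^{T'}\langle\phi_t,\bar y_t\rangle-\sum_{t=1}^{T'}\langle\bar\phi_t,y_t\rangle\Big|\le\frac{7\lambda_NT}{\ln T}.$$

**The harmonic mechanism $\mathcal M^f$.** Fix any $\mu^\circ\in\Delta(Z)$. On round $t$:

1. Let $\nu_t$ be the harmonic average of the point masses at the reported data $(b_s,G_s)$, with $\mu^\circ$ as term $0$.
2. Set $y_t=f(\nu_t)$, with $y_0=f(\mu^\circ)$.
3. Announce $\pi_t=\bar y_t$.

We can now state our main result.

**Theorem 4.2.** *Fix a problem and $\rho,\epsilon\ge0$.*

*(a) If $f$ is a $(\rho,\epsilon)$-offline learner, then for every $T\ge2$,*
$$\mathrm{Reg}(\mathcal M^f)\le\rho T+\frac{14\lambda_NT}{\ln T},\qquad\mathrm{Gain}(\mathcal M^f)\le\epsilon T+\frac{14\lambda_NT}{\ln T}.$$

*(b) If no $(\rho,\epsilon)$-offline learner exists, there is $c>0$ such that every online mechanism, at every horizon, has $\mathrm{Reg}>(\rho+c)T$ or $\mathrm{Gain}>(\epsilon+c)T$.*

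*In particular, regret and gain can both be $o(T)$ if and only if an exact offline learner exists.*

*Proof sketch:* Lemma 4.1 turns the utility of any deviation into a sum of utilities of offline misreports. The true laws of these misreports are precisely the training sets under truthful play. We apply (2) to each, and then use the lemma in reverse. For (b), running an online mechanism on i.i.d. data defines an offline learner. The full proof is in Appendix A.

**Corollary 4.3.** *If an exact offline learner exists, then some infinite-horizon mechanism has vanishing average regret and makes truth-telling an exact Nash equilibrium, on every data sequence, for agents who maximize the limit inferior of their expected average utility.*

### 4.2 Optimality of the Rate

Without incentive constraints, Hedge has regret of order $\sqrt T$. With them, no polynomial saving over $T$ is possible in general.

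**Theorem 4.4.** *There is a problem with two agents, finite type and outcome spaces, two objectives, three constant benchmark mechanisms, and all mechanisms admissible, for which:*

*(a) some online mechanism has zero gain and regret $O(T/\log T)$;*

*(b) every online mechanism has $\max\{\mathrm{Reg},\mathrm{Gain}\}=\Omega(T/\log T)$.*

So for this problem, in the model and solution concept of Huh and Kandasamy with $h=1$, the minimax regret is $\Theta(T/\log T)$.

*Proof sketch:* Low regret and low gain force the agents' utilities to be, approximately, a bilinear form in their type sequences and its negative. Causality makes this form both upper and lower triangular, up to an error at each dyadic scale. The benchmarks rule out diagonal forms. See Appendix B.

### 4.3 Welfare with Transfers

In a *welfare problem*, $G_t(\theta,s)=\sum_iu_i(\theta_i,s)-c_t(s)$, where $c_t$ is a cost revealed after round $t$. Units are chosen so that $|G_t|\le1$. We take $\mathcal V=\Pi$ and assume that each $\pi\in\Pi$ is *efficient*:
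$$G(\theta,\pi(b))\le G(\theta,\pi(\theta))\qquad\text{for all }\theta,b\in\Theta,\ G\in\mathcal G.$$
Constant mechanisms are efficient. So is the VCG allocation over any range of outcomes on which each cost is constant.

A mechanism *with transfers* may pay or charge the agents after round $t$, as a function of $b_{\le t}$ and $G_{\le t}$. Transfers add to utilities and do not enter the objective.

**Theorem 4.5.** *Every welfare problem has an online mechanism with transfers such that*
$$\mathrm{Reg}=O\big(\sqrt{T\log N}\big),\qquad\mathrm{Gain}=O\Big(T\min\Big\{\frac{\log\log(NT)}{\log T},\ \frac{\sqrt N}{\log^2T}\Big\}\Big).$$

*Proof sketch:* Groves (1973) payments make each agent care about total welfare. We then need a learner that false inputs cannot improve. For the second bound, we use gradient ascent with a heavy-tailed memory and charge a quadratic fee for moving the iterate. The curvature of the fee turns an asymmetry of order $1/\log T$ into a gain of order $1/\log^2T$ per round. Mixing slowly with Hedge restores the usual regret. See Appendix C.

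### 4.4 A Gap Theorem

**Theorem 4.6.** *(a) Consider one agent with $\Theta=S=\{-1,1\}$ and $u=G=\theta s$, where $\Pi=\mathcal V$ consists of the two fixed outcomes. Every online mechanism with $\mathrm{Reg}\le T/4$ has $\mathrm{Gain}=\Omega(T/\log^2T)$, even with arbitrary transfers.*

*(b) Let $\Theta$ and $\mathcal G$ be finite, and let all admissible mechanisms be constant. In the protocol of §3.1, exactly one of the following holds.*

1. *Zero gain is attainable with regret $O(T/\log T)$.*
2. *Regret and gain $O(T/\log T)$ are attainable. For some $c>0$ and all large $T$, regret at most $cT$ forces gain at least $cT/\log^2T$.*
3. *For some $c>0$, every online mechanism has $\max\{\mathrm{Reg},\mathrm{Gain}\}\ge cT$.*

All three cases occur. The problem in (a) is in case 2. Setting $u=0$ or $u=-G$, with $G$ unchanged, gives case 1 or case 3.

*Proof sketch:* We drive true and reported types by Gaussian processes whose correlation times differ by a factor $1+O(\delta)$. They can be coupled so that the part of the lie predictable from the past has size only $O(\delta^2)$. If the gain is $\epsilon T$, crossing all scales changes average utility by $O((\delta+\epsilon/\delta)\log T)$. We take $\delta=\sqrt\epsilon$. See Appendix D.

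### 4.5 Discussion I: Contextualizing the Bounds

Given a commitment mechanism, Huh and Kandasamy show that every finite NIC class is learnable when $h<1$. Theorem 4.2 identifies what survives at $h=1$. Our finite-horizon guarantee is weaker than exact NIC, and Theorem 4.6 shows that this cannot be avoided, even for an agent who shares the planner's objective. It also shows that rates such as $T^{0.99}$ for both regret and gain are impossible for that agent.

### 4.6 Discussion II: Limitations and Extensions

The rates are tight in $T$, but we do not determine the best dependence on $N$. The trichotomy covers only constant mechanisms, and its middle case leaves a factor of $\log T$ open. We do not address computational efficiency, collusion or other equilibria. The transfers in Theorem 4.5 are not budget balanced, although any function of the others' reports can be subtracted from them.

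The proof of Theorem 4.2 uses only that $F(z,\pi)-F(z,\psi)$ is a bounded function of $(z,\psi)\in Z\times\mathcal V$. Up to constants, it therefore holds for any uniformly bounded family of such losses. This covers approximate regret and long-run resource constraints.

## 5. Application Examples

We revisit two applications of Huh and Kandasamy.

### 5.1 Online Facility Location

A town places $k$ facilities on a grid of $m+1$ points before each day's reports arrive. Its cost is the average distance from a resident to the nearest facility, with equal utilization rates. The placements are $N=(m+1)^k$ constant mechanisms. With transfers, Theorem 4.5 gives regret $O(\sqrt{kT\log(m+1)})$ and gain $o(T)$.

Without transfers, take $k=1$ and use the random dictator rule (cf. Meir et al., 2012). Pick a uniform resident $j$ and a site $x_j$ that minimizes her expected reported distance $d$. This satisfies (2) with $\epsilon=0$. For any site $x$,
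$$d(x_j,x)\le\mathbb E\,d(x_j,\theta_j)+\mathbb E\,d(\theta_j,x)\le2\,\mathbb E\,d(\theta_j,x).$$
Averaging over $j$ shows that the rule costs at most three times as much as $x$. By §4.6, the harmonic mechanism costs at most three times the best fixed site plus $O(T/\log T)$, and has gain $O(T/\log T)$, for fixed $m$.

### 5.2 VCG Mechanism under Ex-post Externalities

A government issues permits and then observes an externality. Suppose the externality depends only on the number of permits, and $\Pi$ consists of the rules that serve the $k$ highest bidders, for $0\le k\le n$. These rules are efficient, so Theorem 4.5 applies, even with continuous values.

Reserve prices, in contrast, cannot be learned. Take one firm with values in $\{0,\frac13,\frac23,1\}$ and allow all mechanisms, treating prices in $[0,1]$ as lotteries over $\{0,1\}$. Let a permit cause externality $0$ with probability $\frac14$, and $1$ otherwise. Consider an exact offline learner $f$ and two laws.

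- Under $\mu$, the value is $\frac13$ when the externality is $0$, and is $0$ otherwise. To match reserve $\frac13$, the mechanism $f(\mu)$ must serve value $\frac13$ and not value $0$.
- Under $\nu$, the value is always $\frac23$. To match reserve $1$, the mechanism $f(\nu)$ must not serve it.

Let $P_\mu,P_\nu$ be the expected payments. Condition (2), applied in both directions, gives $\frac1{12}-P_\mu\ge-P_\nu\ge\frac16-P_\mu$, a contradiction. By Theorem 4.2, regret or gain must be linear. So limited patience is necessary in this application, although the objective is welfare.

## 6. Summary

Against fully patient agents, a mechanism class can be learned online with vanishing incentives to lie exactly when it can be learned truthfully offline. The optimal worst-case rate is $T/\log T$. For welfare problems with transfers, the regret of Hedge is attainable, and the optimal gain is of order $T/\log^2T$.

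## A. Proof of Theorem 4.2

**Proof of Lemma 4.1.** Let $h_s=\sum_{t\in[T'],\,t\ne s}\phi_t/(t-s)$. Expanding both averages shows that the difference in the lemma equals
$$\sum_{t=1}^{T'}a_t\big(\langle\phi_t,y_0\rangle-\langle\phi_0,y_t\rangle\big)+\frac1H\sum_{s=1}^{T'}\langle h_s,y_s\rangle.$$
Since $\sum_{t=1}^Ta_t=T/H$, the first sum has absolute value at most $2T/H$. Put $p=\lambda_N$. By Hölder's inequality and Proposition 2.1, applied to each coordinate,
$$\sum_{s=1}^{T'}\|h_s\|_\infty\le T^{1-1/p}\Big(\sum_{j=1}^N\sum_s|h_s(j)|^p\Big)^{1/p}\le T^{1-1/p}\cdot2p\,(NT)^{1/p}\le2epT.$$
Finally, $2+2ep\le7p$ and $H\ge\ln T$. ∎

**Proof of (a).** Write $E=7\lambda_NT/\ln T$ and fix the data. Let $\mu_t$ be the harmonic average of the true data, with $\mu^\circ$ as term $0$. Under truthful play, $y_t=f(\mu_t)$.

*Regret.* Fix $\pi\in\Pi$. For $\psi\in\mathcal V$, set $\phi_t(\psi)=\frac12[F(z_t,\pi)-F(z_t,\psi)]$, using $\mu^\circ$ in place of $z_0$. The regret against $\pi$ is $2\sum_t\langle\phi_t,\bar y_t\rangle$. By linearity and (1),
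$$2\langle\bar\phi_t,y_t\rangle=F(\mu_t,\pi)-F(\mu_t,f(\mu_t))\le\rho.$$
Lemma 4.1 now bounds the regret by $\rho T+2E$.

*Gain.* Fix agent $i$ and her reports. For $t\ge1$, let $\chi_t$ be the point mass at $(\theta_t,G_t,b_{i,t})$. Let $\chi_0$ be the law of $(\theta,G,\theta_i)$ under $\mu^\circ$. Then $\bar\chi_t$ is a misreport with true law $\mu_t$ and reported law $\nu_t$.

Set $\phi_t(\psi)=\mathbb E_{\chi_t}u_i(\theta_i,\psi(b_i,\theta_{-i}))$ and $y_t=f(\nu_t)$. By Lemma 4.1 and then (2), the agent's utility satisfies
$$\sum_t\langle\phi_t,\bar y_t\rangle\le\sum_t\mathbb E_{\bar\chi_t}u_i\big(\theta_i,f(\nu_t)(b_i,\theta_{-i})\big)+E\le\sum_t\mathbb E_{\mu_t}u_i\big(\theta_i,f(\mu_t)(\theta)\big)+\epsilon T+E.$$
Lemma 4.1, applied to the truthful reports, shows that the last sum exceeds her truthful utility by at most $E$. ∎

**Proof of (b).** Given $\mathcal M$ with horizon $T$, define
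$$f_{\mathcal M}(\mu)=\frac1T\sum_{t=1}^T\mathbb E[\pi_t],\tag{A.1}$$
where the reported data are i.i.d. from $\mu$.

On i.i.d. data, $\pi_t$ is independent of $z_t$. Taking expectations in the definition of regret therefore gives (1) with $\mathrm{Reg}/T$ in place of $\rho$. Next, draw the triples $(\theta_t,G_t,b_{i,t})$ i.i.d. from a misreport $\chi$. Taking expectations in the definition of gain gives (2) with $\mathrm{Gain}/T$ in place of $\epsilon$.

For $c>0$, let $\mathcal F_c$ be the set of $(\rho+c,\epsilon+c)$-offline learners. Each constraint involves at most two values of $f$, so $\mathcal F_c$ is closed in the compact product space $\Delta(\mathcal V)^{\Delta(Z)}$. These sets are nested, and by hypothesis their intersection is empty. Hence some $\mathcal F_c$ is empty, and no $f_{\mathcal M}$ belongs to it. ∎

**Proof of Corollary 4.3.** Restart $\mathcal M^f$ with horizons $2,4,8,\dots$. Lemma 4.1 holds for all prefixes, so the bounds in (a), with $\rho=\epsilon=0$, also hold for an unfinished run. Summing over runs, regret and gain in the first $t$ rounds are $O(t/\log t)$. Divide by $t$ and let $t\to\infty$. ∎

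## B. Proof of Theorem 4.4

**The problem.** Agent 1 has a type in $\{-1,0,1,*\}$. Its value $v$ is the type itself, except that $*$ has value $0$. Agent 2 has a type $w=(w',w'')\in\{-1,0,1\}^2$. An outcome is a triple
$$(x,y,j)\in\{-2,\dots,2\}\times\{-1,0,1\}^2\times\{0,1,2,3\},$$
and the utilities are $u_1=vx$ and $u_2=-\langle w,y\rangle$. The two objectives are indexed by $\omega\in\{-1,1\}$. Define sets of data points
$$E_1=\{\theta_1=*,\ w=(1,0)\},\qquad E_2=\{\theta_1=*,\ w=(-\omega,1)\},$$
together with $E_0=Z\setminus(E_1\cup E_2)$ and $E_3=Z$. Let
$$G^\omega=-u_1-u_2+\mathbf 1_{E_1}(2+x)+\mathbf 1_{E_2}(2+\omega x)-6\,(1-\mathbf 1_{E_j}).$$
The benchmarks are the fixed outcomes $\pi^0=(0,0,0)$, $\pi^1=(1,0,1)$ and $\pi^2=(0,0,2)$. They earn $0$, $3$ and $2$ on $E_0$, $E_1$ and $E_2$ respectively. Dividing all payoffs by $10$ puts them in $[-1,1]$; we omit this factor.

**Proof of (a).** In this part, bars denote means under $\mu$. Let $f(\mu)$ be a constant mechanism with $j=3$ and mean outcomes
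$$x=\bar w'+\bar w''\bar\omega,\qquad y=\bar v\,(1,\bar\omega).$$
Agent 1 cannot affect $x$, and agent 2 cannot affect $y$. So (2) holds with $\epsilon=0$, and $\mathcal M^f$ has zero gain.

The expected utilities sum to zero, so $F(\mu,f(\mu))$ is the expectation of the two nonnegative bonus terms. Let $p_j=\mu(E_j)$. We compare with each benchmark.

- We have $F(\mu,\pi^0)\le0$.
- Since $x\ge1-3(1-p_1)$, the first bonus is at least $3p_1^2\ge3-6(1-p_1)\ge F(\mu,\pi^1)$.
- We have $x=\mathbb E_\mu[(w'+\omega)+(w''-1)\bar\omega]$, and the integrand vanishes on $E_2$. So $|x|\le4(1-p_2)$, and the second bonus is at least $2-6(1-p_2)\ge F(\mu,\pi^2)$.

Thus $f$ is exact, and Theorem 4.2 gives the regret bound. ∎

**Proof of (b).** Let $\Lambda=\max\{\mathrm{Reg},\mathrm{Gain}\}\ge0$. Write $A\lesssim A'$ for $A\le A'+C\Lambda$, and $A\approx A'$ if this holds in both directions.

Fix $\omega\in\{-1,1\}^T$. From now on, $a\in\Theta_1^T$, $v\in\{-1,0,1\}^T$ and $w\in\Theta_2^T$ denote sequences. Let $x(a,w)$ and $y(a,w)$ be the sequences of mean outcomes under reports $(a,w)$. Their $t$-th entries depend only on $a_{\le t}$, $w_{\le t}$ and $\omega_{<t}$. The truthful utilities are $U_1(v,w)=\langle v,x(v,w)\rangle$ and $U_2(a,w)=-\langle w,y(a,w)\rangle$.

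*Step 1: utilities are nearly bilinear.* Regret against $\pi^0$ gives $(U_1+U_2)(v,w)\le\Lambda$. An agent can report the negative of her types, so
$$U_1(v,w)+U_1(-v,w)\ge-\Lambda,\qquad U_2(a,w)+U_2(a,-w)\ge-\Lambda.\tag{B.1}$$
Consider the sum of $U_1+U_2$ over the four profiles $(\pm v,\pm w)$. It consists of four terms that are at most $\Lambda$. It can be regrouped into four pairs from (B.1) that are at least $-\Lambda$. Hence every term and every pair is $\approx0$.

Agent 1 can report any $a$ when her types are $v$ or $-v$. Therefore
$$\langle v,x(a,w)\rangle\lesssim U_1(v,w),\qquad-\langle v,x(a,w)\rangle\lesssim U_1(-v,w)\approx-U_1(v,w).$$
The same reasoning applies to agent 2 reporting $0$. We conclude that
$$U_1(v,w)\approx\langle v,x(a,w)\rangle\approx\langle w,y(v,0)\rangle\qquad\text{for all }a,v,w.\tag{B.2}$$
In particular, up to $O(\Lambda)$, the function $U_1$ is odd and additive in each argument, whenever the sums involved are type sequences.

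*Step 2: comparing time scales.* For $v,\tilde v\in\{-1,0,1\}^T$, put $D(v,\tilde v)=U_1(v,(\tilde v,0))$. Fix $\xi\in\{-1,1\}^T$ and let $K=\lceil\log_2T\rceil$. For $0\le k\le K$, form $v^k$ by cutting $\xi$ into consecutive blocks of length $2^k$ and multiplying the blocks by independent uniform signs. The last block is truncated at $T$.

For $k<K$, let $L$ and $R$ be the unions of the left and right halves of the blocks of length $2^{k+1}$. For $v\in\{v^k,v^{k+1}\}$, write $v=v_L+v_R$ according to these supports. Then
$$D(v,v)\approx D(v_L,v_L)+D(v_R,v_R)+D(v_L,v_R)+D(v_R,v_L).$$
By (B.2), the last two terms are $\approx\langle v_L,x(0,(v_R,0))\rangle$ and $\approx\langle(v_L,0),y(v_R,0)\rangle$. Both of these have mean zero. Indeed, for $t\in L$, the entries of $v_R$ up to time $t$ involve only earlier blocks, and so are independent of $v_t$.

The law of $v_L$ is the same for $v^k$ and $v^{k+1}$, and so is the law of $v_R$. Hence $\mathbb E\,D(v^k,v^k)\approx\mathbb E\,D(v^{k+1},v^{k+1})$.

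Now $v^K=\pm\xi$ and $D(-\xi,-\xi)\approx D(\xi,\xi)$, while the law of $v^0$ does not depend on $\xi$. Taking $\xi=\mathbf 1$ and $\xi=\omega$ gives
$$D(\mathbf 1,\mathbf 1)\le D(\omega,\omega)+C(K+1)\Lambda.\tag{B.3}$$

*Step 3: the other benchmarks.* Let agent 1 have type $*$ throughout, and let $w$ be $(\mathbf 1,0)$ or $(-\omega,\mathbf 1)$. In both cases the profile $(*,-w)$ stays in $E_0$, so $U_2(*,-w)\le\Lambda$. By (B.1), $-U_2(*,w)\le2\Lambda$. Regret against $\pi^1$ in the first case and $\pi^2$ in the second now gives
$$T\lesssim\langle\mathbf 1,x(*,(\mathbf 1,0))\rangle,\qquad0\lesssim\langle\omega,x(*,(-\omega,\mathbf 1))\rangle.$$
By (B.2) and additivity, these imply
$$T\lesssim D(\mathbf 1,\mathbf 1),\qquad D(\omega,\omega)\lesssim U_1(\omega,(0,\mathbf 1))\approx\langle\omega,x(0,(0,\mathbf 1))\rangle.$$
Combining with (B.3), for every $\omega$,
$$T\le\langle\omega,x(0,(0,\mathbf 1))\rangle+C(K+1)\Lambda.$$
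The entry $x_t(0,(0,\mathbf 1))$ depends only on $\omega_{<t}$. Averaging over uniform $\omega$ removes the inner product, so $\Lambda=\Omega(T/\log T)$. ∎

## C. Proof of Theorem 4.5

A *block learner* of length $B$ maps rewards $g=(g_1,\dots,g_B)$, with $g_t\in[-1,1]^N$, to distributions $x_t(g)\in\Delta([N])$ and a fee $\varphi(g)\ge0$. Each $x_t(g)$ depends only on $g_{<t}$. Let
$$J(g,g')=\sum_t\langle g_t,x_t(g')\rangle-\varphi(g').$$
The learner is *$\epsilon$-unsteerable* if, for all $g,g'$ and $j\in[N]$,
$$\max\Big\{J(g,g'),\ \sum_tg_t(j)\Big\}\le J(g,g)+\epsilon B.\tag{C.1}$$
For $\epsilon\le1$, this implies $\varphi\le3B$. We construct two such learners and then combine either one with Hedge.

**Lemma C.1.** *For integers $M\ge2$ and $K\ge1$, there is an $\epsilon$-unsteerable learner of length $B=M^K$ with $\epsilon=2/K+\sqrt{2\ln N/M}$.*

*Proof.* Use no fee, and average $K$ copies of Hedge. Copy $k$ restarts every $M^k$ rounds, and updates every $M^{k-1}$ rounds using the average reward since its last update. Let $O_k$ be the reward under $g$ of choosing the best expert separately in each block of length $M^k$. Then $B\ge O_0\ge\dots\ge O_K\ge-B$.

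On input $g$, copy $k$ earns at least $O_k-B\sqrt{2\ln N/M}$. On any input $g'$, it earns at most $O_{k-1}$ under $g$, because it is constant on blocks of length $M^{k-1}$. Average over $k$ and telescope. A fixed expert earns at most $O_K$, which gives the other half of (C.1). ∎

The second learner needs a memory whose antisymmetric part is controlled by its symmetric part.

**Lemma C.2.** *For every integer $K\ge1$, there is a probability distribution $(w_r)_{r\ge1}$ with mean at most $2^K$ and the following property. Let $Q$ be the $B\times B$ matrix with $Q_{ts}=w_{t-s}$ for $s<t$ and zeros elsewhere, and let $Q_\pm=(Q\pm Q^\top)/2$. Then for all $d$,*
$$\|Q_-d\|_2^2\le\frac{C}{K^2}\langle d,(I-Q_+)d\rangle.$$

*Proof.* Let $\hat w(\alpha)=\sum_rw_re^{\mathrm ir\alpha}$. Extend $d$ by zero to $\mathbb Z$. By Parseval's identity, it suffices to show
$$(\operatorname{Im}\hat w)^2\le CK^{-2}(1-\operatorname{Re}\hat w).\tag{C.2}$$
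Put $\sigma=|1-e^{\mathrm i\alpha}|\le2$. We may assume $\sigma>0$. The geometric distribution $p(1-p)^{r-1}$ with $p\le\frac12$ has a transform satisfying
$$|\operatorname{Im}|=\frac{p|\sin\alpha|}{p^2+(1-p)\sigma^2}\le2\min\Big\{\frac p\sigma,\frac\sigma p\Big\},\qquad1-\operatorname{Re}=\frac{(1-p/2)\sigma^2}{p^2+(1-p)\sigma^2}\ge\frac38\min\Big\{1,\frac{\sigma^2}{p^2}\Big\}.$$
Let $w$ mix these distributions with parameters $p_k=2^{k-K-1}$ and weights $k/W$, for $k\in[K]$, where $W=K(K+1)/2$. Its mean is at most $2^K$. Write $\sigma=2^{m-K-1}$ with real $m\le K+2$. Then $|\operatorname{Im}\hat w|\le2A_1/W$ and $1-\operatorname{Re}\hat w\ge3A_2/(8W)$, where
$$A_1=\sum_{k=1}^Kk\,2^{-|m-k|},\qquad A_2=\sum_{k=1}^Kk\min\{1,4^{m-k}\}.$$
If $m\le1$, then $A_1\le2^{m+1}$ and $A_2\ge4^{m-1}$. If $m>1$, then $k\le m+|k-m|$ gives $A_1\le Cm$, and the terms with $k\le m$ give $A_2\ge m^2/18$. In both cases $A_1^2\le CA_2$, which proves (C.2). ∎

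**Lemma C.3.** *For $B\ge4$, there is an $\epsilon$-unsteerable learner of length $B$ with $\epsilon=O(\sqrt N/\log^2B)$.*

*Proof.* Take $Q$ from Lemma C.2 with $K=\lfloor\frac12\log_2B\rfloor$, acting on each of the $N$ coordinates. Let $x^\circ$ be the uniform distribution, $\mathcal K=\Delta([N])-x^\circ$ and $\eta=N^{-1/2}$. Using Euclidean projection, define
$$y_t=\operatorname{Proj}_{\mathcal K}\big((Q(y+\eta g))_t\big),\qquad x_t=x^\circ+(Qy)_t,\qquad\varphi=\frac1{2\eta}\langle y,(I-Q_+)y\rangle.$$
The recursion uses only the past, since $Q$ is strictly lower triangular. Each $x_t$ is a distribution, since $\mathcal K$ is convex and contains $0$. The fee is nonnegative by Lemma C.2.

Fix $g$ and its trajectory $y$. For $y'\in\mathcal K^B$, let
$$\Psi(y')=\sum_t\langle g_t,x^\circ\rangle+\langle g,Qy'\rangle-\frac1{2\eta}\langle y',(I-Q_+)y'\rangle.$$
Then $J(g,g')$ is the value of $\Psi$ at the trajectory of $g'$. With $d=y'-y$,
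$$\eta\big(\Psi(y')-\Psi(y)\big)=\langle\eta Q^\top g-(I-Q_+)y,\ d\rangle-\tfrac12\langle d,(I-Q_+)d\rangle.$$
The projection satisfies $\langle Q(y+\eta g)-y,d\rangle\le0$. Subtracting this quantity and using $Q_-^\top=-Q_-$, we get
$$\eta\big(\Psi(y')-\Psi(y)\big)\le\langle2\eta g+y,\ Q_-d\rangle-\tfrac12\langle d,(I-Q_+)d\rangle\le3\sqrt B\,\|Q_-d\|_2-\frac{K^2}{2C}\|Q_-d\|_2^2\le\frac{9CB}{2K^2}.$$
Thus $\Psi(y')\le J(g,g)+O(\sqrt NB/K^2)$ for every $y'\in\mathcal K^B$. This proves the first half of (C.1).

For the second half, take $y'_t=e_j-x^\circ$ for all $t$. Then $(Qy')_t=(1-\tau_t)y'_t$, where $\tau_t=\sum_{r\ge t}w_r$ and $\sum_t\tau_t\le2^K\le\sqrt B$. Hence $\Psi(y')\ge\sum_tg_t(j)-O(\sqrt{NB})$, which suffices. ∎

**Proof of the theorem.** Hedge without transfers has the stated regret and gain at most $2T$. So we may assume that $T$ is large, that $\ln N\le T^{1/8}$, and that the minimum in the theorem is below a small constant.

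Apply Lemma C.1 with $M=\lceil\ln N\ln^2T\rceil$ and $K=\lfloor\ln T/(4\ln M)\rfloor$, or Lemma C.3 with $B=\lfloor T^{1/4}\rfloor$, whichever gives the smaller $\epsilon$. Then $B\le T^{1/4}$, and $\epsilon\le1$ is at most a constant times that minimum.

*The mechanism.* Let $g_t(\pi)=G_t(b_t,\pi(b_t))$ be the reported welfare. Restart the block learner every $B$ rounds, obtaining $x_t$. Let $\varphi_t$ be its fee on the last round of each complete block, and $0$ on other rounds. Run Hedge over the whole horizon, obtaining $h_t$. With $d_t=\langle g_t,x_t-h_t\rangle$, $\lambda=T^{-1/2}$ and $p_1=0$, set
$$\pi_t=p_tx_t+(1-p_t)h_t,\qquad p_{t+1}=\operatorname{Proj}_{[0,1]}\big(p_t+\lambda(d_t-\varphi_t)\big).$$
After round $t$, pay agent $i$ the amount
$$\sum_{j\ne i}u_j(b_{j,t},\pi_t(b_t))-c_t(\pi_t(b_t))-p_t\varphi_t.$$
If the others are truthful, her total utility is $\sum_t[G_t(\theta_t,\pi_t(b_t))-p_t\varphi_t]$.

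*Regret.* Since $\varphi_t\ge0$ and $|d_t|\le2$, we have $p_{t+1}^2\le p_t^2+2\lambda p_td_t+4\lambda^2$. Summing gives $\sum_tp_td_t\ge-2\sqrt T$. So the regret exceeds that of Hedge by at most $2\sqrt T$.

*Truthful utility.* From now on, $g$ denotes the true welfare vectors. Let $J^*$ be the sum of $J(g,g)$ over complete blocks. The incomplete block contributes $O(B)$ to any utility. Expanding $(p_{t+1}-1)^2$ and summing gives
$$\sum_t(1-p_t)(d_t-\varphi_t)\le\frac1{2\lambda}+\frac\lambda2\sum_t(d_t-\varphi_t)^2=O(B\sqrt T),$$
because there are at most $T/B$ fees, each at most $3B$. The truthful utility is $\sum_t[\langle g_t,x_t\rangle-\varphi_t]$ minus the left side. It is therefore at least $J^*-O(B\sqrt T)$.

*Utility of a deviation.* Mark quantities under the deviation with primes. By efficiency, the utility is at most $\sum_t[\langle g_t,\pi'_t\rangle-p'_t\varphi'_t]$. Within a block, $p'_t$ and $h'_t$ move by $O(B\sqrt{\ln N/T})$. Freezing them at their values $p,h$ at the start of each block changes the total by $O(B\sqrt{T\ln N})$. By (C.1), a frozen block contributes
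$$pJ(g,g')+(1-p)\sum_t\langle g_t,h\rangle\le J(g,g)+\epsilon B.$$
The gain is thus at most $\epsilon T+O(B\sqrt{T\ln N})=\epsilon T+O(T^{13/16})$. ∎

## D. Proof of Theorem 4.6

Throughout, admissible mechanisms are constant, so $\pi_t$ is a lottery over outcomes that depends only on earlier rounds. Call two laws in $\Delta(Z)$ *$i$-equivalent* if they have the same marginal on $(\theta_{-i},G)$. Any two such laws are the true and reported laws of some misreport by agent $i$. We write $u_i(\mu,\pi)=\mathbb E_\mu u_i(\theta_i,\pi)$.

**Lemma D.1.** *Let $\mathcal M$ have gain at most $\epsilon T$, with $\epsilon>0$, $T\ge2$ and arbitrary transfers. Let $\mu_0,\mu_1$ be $i$-equivalent, and put $\mu_p=(1-p)\mu_0+p\mu_1$. Let $V(p)$ be agent $i$'s expected truthful utility per round on i.i.d. data from $\mu_p$. Then*
$$\int_0^1V(p)\,dp\le V(\tfrac12)+2\sqrt\epsilon\ln T+2\epsilon+2/\sqrt T.$$

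*Proof.* For a $[0,1]$-valued process $P$, let $W(P)$ be the expected truthful utility per round when, given $P$, the data are drawn independently from the laws $\mu_{P_t}$.

*Step 1: one incentive constraint.* Let $P$ and $P'$ be coupled processes. Given both, draw the rounds independently, each from a misreport with true law $\mu_{P'_t}$ and reported law $\mu_{P_t}$. The utility of this deviation equals the truthful utility of the sequence $b_i$, including transfers, plus
$$\sum_t\big[u_i(\theta_{i,t},\pi_t)-u_i(b_{i,t},\pi_t)\big].$$
The $t$-th term has mean $\mathbb E[(P'_t-P_t)D_t]$, where $D_t=u_i(\mu_1,\pi_t)-u_i(\mu_0,\pi_t)\in[-2,2]$. The law of $D_t$ given $(P,P')$ depends only on $P_{<t}$. Hence
$$W(P')\ge W(P)-\epsilon-\frac2T\sum_t\mathbb E\Big|\mathbb E[P'_t\mid P_{\le t}]-P_t\Big|.\tag{D.1}$$

*Step 2: a Gaussian coupling.* Let $\Phi$ be the standard normal distribution function. For $a\in[0,1)$, let $W_a=W(\Phi(X))$, where $X$ is a centered Gaussian process with $\operatorname{Cov}(X_t,X_{t+r})=a^{|r|}$.

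Take $a'\in[0,1)$ with $a'\ne a$, and i.i.d. standard normals $(\xi_t)_{t\in\mathbb Z}$. Define
$$X_t=\sqrt{1-a^2}\sum_{j\ge0}a^j\xi_{t-j},\qquad Y_t=\sqrt{1-a'^2}\sum_{j\ge1}a'^{\,j-1}\xi_{t+j},\qquad X'_t=\kappa X_t+\delta Y_t,$$
where
$$\delta=\frac{a'-a}{1-aa'},\qquad\kappa=\sqrt{1-\delta^2}=\frac{\sqrt{(1-a^2)(1-a'^2)}}{1-aa'}.$$
For $r\ge0$, we have $\operatorname{Cov}(X_t,Y_{t+r})=0$, and a geometric sum gives $\operatorname{Cov}(Y_t,X_{t+r})=\frac\kappa\delta(a'^r-a^r)$. Therefore
$$\operatorname{Cov}(X'_t,X'_{t+r})=\kappa^2a^r+\delta^2a'^r+\kappa^2(a'^r-a^r)=a'^r.$$
So $X'$ has parameter $a'$. Since $Y_t$ is standard normal and independent of $X_{\le t}$,
$$\mathbb E[\Phi(X'_t)\mid X_{\le t}]=\Phi(\zeta X_t),\qquad\zeta=\sqrt{\frac{1-\delta^2}{1+\delta^2}}\in[1-\delta^2,1].$$
Also $\mathbb E|\Phi(\zeta X_t)-\Phi(X_t)|\le\delta^2\,\mathbb E|X_t|/\sqrt{2\pi}\le\delta^2/2$. By (D.1),
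$$W_{a'}\ge W_a-\epsilon-\delta^2.\tag{D.2}$$

*Step 3: crossing all scales.* If $a=\tanh\tau$ and $a'=\tanh\tau'$, then $|\delta|=|\tanh(\tau'-\tau)|\le|\tau'-\tau|$. Move $\tau$ from $\ln T$ to $0$ in $m=\lceil\ln T/\sqrt\epsilon\rceil$ equal steps. With $a^*=\tanh\ln T$, inequality (D.2) gives
$$V(\tfrac12)=W_0\ge W_{a^*}-m\epsilon-\frac{\ln^2T}m\ge W_{a^*}-2\sqrt\epsilon\ln T-\epsilon.$$
Since $a^*\ge1-2/T^2$, the process with parameter $a^*$ has $\mathbb E(X_t-X_1)^2\le4/T$ for $t\in[T]$. Apply (D.1) with $P_t=\Phi(X_1)$ and $P'_t=\Phi(X_t)$. As $\Phi(X_1)$ is uniform, this gives $W_{a^*}\ge\int_0^1V-\epsilon-2/\sqrt T$. ∎

**Proof of (a).** Suppose the gain is at most $\epsilon T$. Let $\mu_p$ give probability $p$ to type $1$, and let $x(p)$ be the expected average outcome on i.i.d. reports from $\mu_p$. The regret bound implies $x(\frac34)\ge\frac12$ and $x(\frac14)\le-\frac12$.

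An agent with types from $\mu_{p'}$ can submit independent reports from $\mu_p$, so
$$V(p')\ge V(p)+2(p'-p)\,x(p)-\epsilon.$$
Taking $p=\frac12$ gives $V(\frac12+q)+V(\frac12-q)\ge2V(\frac12)-2\epsilon$. For $q\ge\frac14$, also use $p=\frac34$ and $p=\frac14$. Together these give, for all $q\in[0,\frac12]$,
$$V(\tfrac12+q)+V(\tfrac12-q)\ge2V(\tfrac12)+2(q-\tfrac14)_+-4\epsilon.$$
Integrating, $\int_0^1V\ge V(\frac12)+\frac1{16}-2\epsilon$. By Lemma D.1,
$$\tfrac1{16}\le2\sqrt\epsilon\ln T+4\epsilon+2/\sqrt T,$$
so $\epsilon=\Omega(1/\log^2T)$. ∎

**Proof of (b).** The three cases are mutually exclusive. Suppose cases 2 and 3 fail. Since case 3 fails, Theorem 4.2 gives the upper bound in case 2, so the lower bound there must fail. Hence there are mechanisms $\mathcal M_k$ with horizons $T_k\to\infty$, regret at most $T_k/k$, and gain at most $\epsilon_kT_k$, where $\epsilon_k=1/(k\ln^2T_k)$.

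Let $f_k=f_{\mathcal M_k}$ as in (A.1), and let $f$ be a cluster point of this sequence in the product topology. Then $f$ is an exact offline learner. Fix $i$, and put $V_k(\mu)=u_i(\mu,f_k(\mu))$ and $V_\infty(\mu)=u_i(\mu,f(\mu))$.

Take a segment $(\mu_p)$ of $i$-equivalent laws. Condition (2) gives $|V_k(\mu_p)-V_k(\mu_{p'})|\le2|p-p'|+\epsilon_k$, and the same bound for $V_\infty$ without $\epsilon_k$. The integral in Lemma D.1 is thus within $2/m+\epsilon_k$ of its $m$-point Riemann sum. Passing to the cluster point and then letting $m\to\infty$, we obtain
$$\int_0^1V_\infty(\mu_p)\,dp\le V_\infty(\mu_{1/2}).$$
By (2), $V_\infty(\mu)=\max_\nu u_i(\mu,f(\nu))$, where $\nu$ ranges over the $i$-equivalence class of $\mu$. So $V_\infty$ is convex on that class. A continuous convex function satisfying the last display is affine on the segment. Hence $V_\infty$ is affine on each class.

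Now let $\nu$ have full support. On its class, $\mu\mapsto V_\infty(\mu)-u_i(\mu,f(\nu))$ is affine and nonnegative. It vanishes at the relative interior point $\nu$, so it vanishes identically. Writing $\nu_{-i}$ for the marginal on $(\theta_{-i},G)$, we get
$$u_i(\theta_i,f(\nu))=V_\infty(\delta_{\theta_i}\otimes\nu_{-i})\qquad\text{for every }\theta_i.$$

Finally, run $\mathcal M^f$ with uniform $\mu^\circ$. Every $\nu_t$ has full support because $a_t>0$, and $(\nu_t)_{-i}$ does not depend on agent $i$'s reports. Her expected utility on each round is therefore independent of her reports. This holds for every $i$, so the gain is zero. Theorem 4.2 gives regret $O(T/\log T)$, which is case 1. ∎
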